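\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\def\cY{{\mathcal Y}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\bP{{\mathbb P}}
\def\bB{{\mathbb B}}
\def\bH{{\mathbb H}}
\def\gG{{\mathfrak G}}
\def\gX{{\mathfrak X}}
\let\ep=\varepsilon
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Parabolic Curves of Small Genus]{Parabolic Curves of Small Genus\\ on Manifolds of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\u aun and Sibony proved that a holomorphic map from a parabolic Riemann surface to a surface of general type is algebraically degenerate, provided that it is tangent to a foliation and that the Euler characteristic of the source grows more slowly than the area. We replace the Euler characteristic by the genus, so that nothing is required of the ends of the source. Using the recent theorem of Guo, Hou and Xie on entire curves, we also remove the foliation. In particular, closed polar sets are removable for holomorphic curves in a surface of general type, unless the image lies in a rational or elliptic curve.

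We then show that the degeneracy statement with the genus is false in every dimension $n\geq3$. There is a threefold of general type which contains a Zariski dense holomorphic image of the complement of a polar Cantor set in the Riemann sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a projective manifold with a K\"ahler form $\omega$. An \emph{entire curve} is a non-constant holomorphic map $\bC\to X$. By Brody's theorem, $X$ is Kobayashi hyperbolic exactly when it has no entire curve. If $X$ is only of general type, the Green--Griffiths conjecture predicts that no entire curve is Zariski dense.

Hyperbolic manifolds are known to resist many more sources than $\bC$. Nishino \cite{Ni} proved that holomorphic maps to a compact Riemann surface of genus at least two extend across closed polar sets. Liu, Yang and You \cite{LYY} recently did the same for all compact hyperbolic targets. We ask what remains of this for manifolds of general type.

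The natural setting is that of P\u aun and Sibony \cite{PS}. Let $\cY$ be a non-compact \emph{parabolic} Riemann surface. It carries a smooth exhaustion $\sigma:\cY\to[1,\infty[$ such that $\tau:=\log\sigma$ is harmonic outside a compact set and $\int_\cY dd^c\tau=1$, where $d^c=\frac{\sqrt{-1}}{4\pi}(\overline\partial-\partial)$. For a holomorphic map $f:\cY\to X$ one puts
$$T_f(r):=\int_1^r\frac{dt}{t}\int_{(\sigma<t)}f^\star\omega,\qquad
\gX_\sigma(r):=\int_1^r\big|\chi(\sigma<t)\big|\frac{dt}{t}.$$
The results of \cite{PS} are obtained under the hypothesis
$$\gX_\sigma(r)=o\big(T_f(r)\big).\leqno(\dagger)$$
Thus \cite[Theorem 1.7]{PS}, which extends McQuillan's theorem \cite{McQ}, says that $f$ is not Zariski dense if $X$ is a surface of general type, $f$ is tangent to a foliation, and $(\dagger)$ holds.

The Euler characteristic counts both handles and boundary circles. We will count the handles only.

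\begin{defn}
Let $g(\sigma<t)$ be the genus of the domain $(\sigma<t)$. The weighted genus of $(\cY,\sigma)$ is
$$\gG_\sigma(r):=\int_1^r g(\sigma<t)\frac{dt}{t}.$$
\end{defn}

We have $2\gG_\sigma\leq\gX_\sigma+O(\log r)$, and there is no converse inequality. If $\cY=\bC\setminus E$ with $E$ closed and polar, then $\gG_\sigma=0$, while $\gX_\sigma$ may grow arbitrarily fast.

For entire curves on surfaces, the following has recently been proved.

\begin{theorem}[{Guo--Hou--Xie \cite[Theorem 1.1]{GHX}}]\label{ghx}
A smooth projective surface $X$ of general type contains finitely many rational and elliptic curves. Their union $B_X$ contains all entire curves.
\end{theorem}

\noindent Our first result passes from $\bC$ to arbitrary parabolic sources.

\begin{theorem}\label{main}
Let $X$ be a smooth projective surface of general type. There is a constant $c=c(X,\omega)>0$ with the following property. If $(\cY,\sigma)$ is a parabolic Riemann surface and $f:\cY\to X$ is a holomorphic map of infinite area with $f(\cY)\not\subset B_X$, then
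$$\limsup_{r\to\infty}\frac{\gG_\sigma(r)}{T_f(r)}\geq c.$$
\end{theorem}

Maps of finite area have their image in an algebraic curve (Lemma \ref{finite}). Hence \emph{no map with $\gG_\sigma=o(T_f)$ is Zariski dense}, and Theorem \ref{main} contains \cite[Theorem 1.7]{PS}. The order of growth is optimal on every $X$ (Remark \ref{sharp}).

Theorem \ref{ghx} is used only to locate the entire curves. For maps tangent to a foliation McQuillan's theorem is enough (Remark \ref{fol}), so the passage from $\gX_\sigma$ to $\gG_\sigma$ in \cite[Theorem 1.7]{PS} does not depend on \cite{GHX}.

The proof is local at infinity, and it gives Nishino's theorem for surfaces of general type.

\begin{corollary}\label{ext}
Let $X$ be as above, and let $E$ be a closed polar subset of a Riemann surface $\mathcal C$. Every holomorphic map $\mathcal C\setminus E\to X$ whose image is not contained in $B_X$ extends holomorphically to $\mathcal C$.
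\end{corollary}

This was known for isolated points \cite[Corollary 22.1]{GHX}, and when the cluster set of the map along $E$ contains no entire curve \cite[Theorem C]{LYY}. On surfaces, the vanishing theorem \cite[Theorem 1.3]{PS} improves in the same way.

\begin{corollary}\label{van}
Let $\cP$ be an invariant jet differential of order $k$ on a smooth projective surface $X$, with values in the dual of an ample line bundle. If $f:\cY\to X$ has infinite area and $\gG_\sigma=o(T_f)$, then $\cP(j_k(f))\equiv0$.
\end{corollary}

One would now expect that on any manifold of general type, maps with $\gG_\sigma=o(T_f)$ are algebraically degenerate. Our second result disproves this.

\begin{theorem}\label{counter}
There exist a smooth projective threefold $X$ of general type, a polar Cantor set $E\subset\bC$, and a holomorphic map $\bP^1\setminus E\to X$ with Zariski dense image.

For every $n\geq3$ there is a Zariski dense holomorphic map $f$ from a parabolic Riemann surface to an $n$-dimensional projective manifold of general type, such that $\gG_\sigma=o(T_f)$.
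\end{theorem}

So the parabolic Green--Griffiths statement with the genus holds exactly in dimensions at most two. In dimension $n\geq3$ we claim nothing about entire curves, or about maps satisfying $(\dagger)$.

Here is the idea of Theorem \ref{main}. A curve of small genus has almost all its area near $B_X$. There it satisfies an Ahlfors inequality, in which each short boundary circle winding around $B_X$ costs exactly one (Section 3). We pay this cost with the flux of a logarithmic potential of $B_X$. The flux through a short circle is nearly an integer, so it is enough to show that this integer is positive, and here parabolicity is used (Sections 4 and 5). The integrality comes from the fact that the canonical model of a surface is Gorenstein, which is no longer true for threefolds. Section 6 contains the proof of Theorem \ref{counter}.

\section{Preliminaries}

\subsection{Conventions}
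A \emph{bordered curve} is a holomorphic map $f:\Sigma\to X$, where $\Sigma$ is a compact domain with piecewise smooth boundary in a Riemann surface. It may be disconnected, and its boundary may be empty. Areas $A(\cdot)$ and lengths $L(\cdot)$ are measured with $f^\star\omega$. The genus $g(\Sigma)$ is the sum of the genera of the components; it does not increase when we pass to a subdomain.

We omit $f$ when pulling back functions, and write $|du|^2$ for $du\wedge d^cu$. The letter $C$ denotes constants depending only on the data fixed on $X$. Subscripts indicate further dependence.

\subsection{A birational model}
Until the end of Section 5, $X$ is a surface of general type. After blowing up points we may assume that the union $B=\sum B_i$ of its rational and elliptic curves is non-empty and has simple normal crossings. It suffices to prove Theorem \ref{main} on such a model, since $f$ lifts to it and $T_f$ is at most a constant times the characteristic of the lift.

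Let $\varphi:X\to X_{\rm can}$ be the morphism to the canonical model. Its exceptional curves are rational, so they lie in $B$. As $X_{\rm can}$ has only Du Val singularities,
$$K_X+B=\varphi^\star K_{X_{\rm can}}+\sum a_iB_i,\qquad a_i\in\bZ,\quad a_i\geq1.$$
Let $\omega_0\geq0$ be a smooth form representing $\varphi^\star K_{X_{\rm can}}$. There are rational numbers $b_i>0$ such that $\varphi^\star K_{X_{\rm can}}-\sum b_iB_i$ is ample.

Choose metrics on the bundles $\mathcal O(B_i)$, with curvature forms $\theta_i$. Let $h_i$ be minus the logarithm of the squared norm of the canonical section, so that $dd^ch_i=\theta_i-[B_i]$. We can arrange that $h_i\geq1$ and that
\begin{equation}\label{kahler}
\omega:=\omega_0-\sum b_i\theta_i
\end{equation}
is a K\"ahler form; we use this metric from now on. Put
$$h:=\sum a_ih_i,\qquad h':=\sum b_ih_i,\qquad\theta:=\sum a_i\theta_i.$$
Thus $\omega_0+\theta$ represents $K_X+B$.

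\subsection{Linked loops}
For an oriented loop $\gamma$ in $X\setminus B$ we define the fluxes
$$s_i(\gamma):=\int_\gamma d^ch_i,\qquad s(\gamma):=\int_\gamma d^ch.$$
Let $\ep_0>0$ be a small constant, fixed in the proof of Proposition \ref{ahl}. If $L(\gamma)\leq\ep_0$, then $\gamma$ lies in a small ball and
$$s_i(\gamma)=n_i(\gamma)+O(L(\gamma)),$$
where $-n_i(\gamma)\in\bZ$ is the winding number of a local equation of $B_i$. We put $|n(\gamma)|:=\sum|n_i(\gamma)|$ and $\nu(\gamma):=\sum a_in_i(\gamma)\in\bZ$.

We call $\gamma$ \emph{linked} if $L(\gamma)\leq\ep_0$ and $|n(\gamma)|\neq0$. A linked loop stays within distance $CL(\gamma)$ of $B$. The \emph{cost} of a loop is
$$J(\gamma):=1-s(\gamma)\ \text{ if $\gamma$ is linked},\qquad J(\gamma):=-s(\gamma)\ \text{ otherwise}.$$
Since $\nu$ is an integer, a loop of length at most $\ep_0$ satisfies
\begin{equation}\label{cheap}
J(\gamma)\leq CL(\gamma),\quad\text{unless $\gamma$ is linked and $\nu(\gamma)\leq0$.}
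\end{equation}

\section{Area and Genus of Bordered Curves}

\subsection{The area away from the entire curves}
For disks, the next statement is Duval's localized Brody lemma \cite{Du2}. For hyperbolic targets and genus zero it is \cite[Theorem B]{LYY}. From the latter paper we take the idea of filling the holes with non-holomorphic disks. The extension to hyperbolic space comes from the degree estimates of Bourgain, Brezis and Mironescu \cite{BBM}, and the tree count is that of Benjamini and Schramm \cite{BS}.

\begin{proposition}\label{duval}
Let $Z\subset X\setminus B$ be compact and let $\ep>0$. Every bordered curve $f:\Sigma\to X$ satisfies
$$A\big(f^{-1}(Z)\big)\leq\ep A(\Sigma)+C_{\ep,Z}\big(g(\Sigma)+L(\partial\Sigma)\big).$$
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is connected. The statement does not depend on the metric, so in this proof $X\subset\bP^N$ and $\omega$ is the Fubini--Study form.

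\smallskip\noindent(I) \emph{Reduction to genus zero.}
Let $g=g(\Sigma)\geq1$. Embed $\Sigma$ in a closed Riemann surface of genus $g$, remove a point of the latter, and take the hyperbolic metric, whose area is $O(g)$. For a small universal $\varrho$, the set where the injectivity radius is less than $3\varrho$ lies in a disjoint union of collars and cusps. A maximal $\varrho$-separated subset of its complement has $O(g)$ points. The disks $D_j$ of radius $2\varrho$ about these points are embedded and have bounded overlap.

By the length--area inequality, $D_j$ contains a concentric circle of radius greater than $\varrho$ whose part in $\Sigma$ has length at most $CA(D_j\cap\Sigma)^{1/2}$. Cut $\Sigma$ along these circles, chosen in general position. Each piece lies in a disk, a collar or a completed cusp, so it has genus zero. The new boundary has length at most $C\sqrt{gA(\Sigma)}\leq\ep'A(\Sigma)+C_{\ep'}g$, for any $\ep'>0$. Hence the case of genus zero suffices.

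\smallskip\noindent(II) \emph{Almost holomorphic spheres.}
If that case fails, there are connected bordered curves of genus zero with area $A_n>0$, boundary length $o(A_n)$, and area at least $\ep A_n$ over $Z$. A loop of length $L$ in $\bP^N$ bounds a disk of area at most $CL$. We fill the holes in this way and smooth the resulting map of the sphere. We give the sphere the conformal structure of the induced metric plus a very small multiple of a fixed metric. The energy density is then as close in $L^1$ as we wish to the area density; see \cite[Lemmas 2.1 and 2.2]{LYY} for these standard facts.

Let $\rho:\bP^N\to[0,1]$ be smooth, equal to $0$ on $B$ and to $1$ on $Z$. We have obtained smooth maps $u_n:\bP^1\to\bP^N$ of energy $O(A_n)$ such that
$$\int u_n^\star(\rho\,\omega)\geq\ep A_n/2,$$
and such that the measures
$$\kappa_n:=|\overline\partial u_n|^2+\dist(u_n,X)|du_n|^2$$
have mass $o(A_n)$. Choose $M_n\to\infty$ such that $\mu_n:=|du_n|^2+M_n\kappa_n$ still has mass $O(A_n)$.

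\smallskip\noindent(III) \emph{Many scales see the complement of $B$.}
Embed $\bP^N$ in a Euclidean space so that $\rho$ is one of the coordinates, and extend $\omega$ to a smooth form there. Let $U_n$ be the hyperbolic Poisson extension of $u_n$ to $\bH^3=\bC\times\bR_+$, given by convolution with $\pi^{-1}t^2(t^2+|x|^2)^{-2}$. Let $R_n\geq0$ be its coordinate $\rho$. In the hyperbolic norm we have
$$|dU_n|\leq C,\qquad|dR_n|\leq2R_n,\qquad|dU_n|(x,t)\leq Ct\,|du_n|^*(x),$$
where $*$ denotes the Hardy--Littlewood maximal function.

The volume element is $dx\,dt/t^3$, so the maximal theorem gives
$$\vol(|dU_n|>\eta)\leq CA_n/\eta^2\qquad\text{for all }\eta>0.$$
Consequently the integral of $|dU_n|^3$ over $(|dU_n|\leq\eta)$ is at most $C\eta A_n$. Moreover $|U_n^\star d(\rho\,\omega)|\leq C\min(|dU_n|^3,R_n)$. In the ball model $U_n$ is Lipschitz up to the boundary, and Stokes' formula yields
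$$\ep A_n/2\leq C\eta A_n+C\vol(W_n),\qquad W_n:=(|dU_n|>\eta,\ R_n>\eta^3).$$
We fix $\eta$ so small that $\vol(W_n)\geq c_0A_n$, with $c_0>0$ independent of $n$.

\smallskip\noindent(IV) \emph{Few scales are crowded.}
Say that $(x,t)$ is $(j,S)$-crowded if $\mu_n(D(x,jt)\setminus D')>S$ for every disk $D'$ of radius $t/j$. We claim that such points fill a volume at most $C_jA_n/S$.

The disk $D(x,jt)$ lies in a square $Q$ of side at most $12jt$, taken from one of finitely many fixed shifted dyadic grids. Choose $k$ with $2^k\geq12j^2$, and divide $Q$ into $4^k$ equal squares. If $(x,t)$ is crowded, at least two of them have mass greater than $4^{-k}S$.

In a given grid, consider the squares of mass greater than $4^{-k}S$ whose generation lies in a given class modulo $k$. They form a forest, with no infinite descending chain and with at most $C4^kA_n/S$ leaves. The number of its branching vertices has the same bound. Each $Q$ accounts for a volume at most $C_j$, and the claim follows.

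\smallskip\noindent(V) \emph{Conclusion.}
If $S_j$ grows fast enough, each $W_n$ contains a point which is not $(j,S_j)$-crowded for any $j\geq1$. By an affine change of variable we make it $(0,1)$. Pass to a subsequence such that, for each $j$, the centers of the exceptional disks $D'$ converge in $\bP^1$. Then the $\mu_n$ are locally bounded on $\bC\setminus\{p\}$, for some point $p$.

A further subsequence of $u_n$ converges to a map $u$, almost everywhere and weakly in $W^{1,2}_{\rm loc}(\bC\setminus\{p\})$. Since $\kappa_n\to0$ locally on this set, we get $\overline\partial u=0$ and $\dist(u,X)|du|^2=0$. A weakly holomorphic $W^{1,2}$ map from a plane domain to $\bP^N$ is holomorphic \cite[\S7]{UY}.

By dominated convergence, the Poisson extension of $u$ satisfies $|dU|\geq\eta$ and $R\geq\eta^3$ at $(0,1)$. So $u$ is not constant, takes its values in $X$, and is not contained in $B$. The entire curve $z\mapsto u(p+e^z)$ contradicts Theorem \ref{ghx}.
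\end{proof}

\subsection{An Ahlfors inequality}
We lift a graph drawn on $B$, as Duval does in \cite{Du1}. A related covering estimate for disks is used in \cite{GHX}. What we need here is that unlinked holes cost only their length, whatever their number.

\begin{proposition}\label{ahl}
Let $f:\Sigma\to X\setminus B$ be a bordered curve with $e$ linked boundary components. For every $\ep>0$,
$$\int_\Sigma f^\star\omega_0+2\min(e,1)\leq\sum_{\gamma\subset\partial\Sigma}J(\gamma)+\ep A(\Sigma)+C_\ep\big(g(\Sigma)+L(\partial\Sigma)\big).$$
\end{proposition}

\begin{proof}
Write $g=g(\Sigma)$ and $L=L(\partial\Sigma)$. By Stokes' formula, $\sum J(\gamma)=e-\int_\Sigma f^\star\theta$. We first find a neighborhood $U$ of $B$ such that, for any sufficiently small $\ep_0$, curves in $U\setminus B$ satisfy
\begin{equation}\label{local}
\int_\Sigma f^\star(\omega_0+\theta)+2\min(e,1)\leq e+2g+CL.
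\end{equation}

Triangulate each $B_i$ so that its $k_i$ nodes (the points where it meets other components) are interior to distinct faces. Take the faces so small that each of them, and each pair through a node, lies well inside a coordinate ball. Let $\Theta_i$ be the $1$-skeleton. Let $B_i'$ be $B_i$ minus small open disks about the nodes and about one more point, with closures disjoint from $\Theta_i$. By \cite{Siu}, a Stein submanifold is a holomorphic retract of a neighborhood. So there is a holomorphic retraction $\pi_i$ to $B_i$ defined near $B_i'$.

If $U$ is thin enough, the sets $U\cap\pi_i^{-1}(B_i')$ are disjoint and closed in $U$. Moreover each component of $U\setminus\bigcup\pi_i^{-1}(\Theta_i)$ stays near a face, or a pair of faces through a node, and lies in the corresponding ball. These properties persist when $\Theta_i$ is slightly moved.

Let $\alpha_i\geq0$ be a $2$-form of integral $1$ supported in the interior of $B_i'$. Put
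$$c_i:=(K_X+B)\cdot B_i=k_i-\chi(B_i),\qquad d_i:=\int_\Sigma f^\star\pi_i^\star\alpha_i.$$
The closed form $\omega_0+\theta-\sum c_i\pi_i^\star\alpha_i$ has zero integral on every $B_j$. After shrinking $U$ it therefore has a bounded primitive, and
\begin{equation}\label{degree}
\int_\Sigma f^\star(\omega_0+\theta)=\sum c_id_i+O(L).
\end{equation}

The number $N_i(x)$ of preimages of $x\in B_i'$ under $\pi_i\circ f$ jumps only across the image of $\partial\Sigma$. Its total variation is $O(L)$, so $\|N_i-d_i\|_{L^1}=O(L)$ by the Poincar\'e inequality. Averaging over small displacements of $\Theta_i$, we may assume that $\Theta_i$ avoids the critical values, that it is crossed transversally and $O(L)$ times by the image of $\partial\Sigma$, and that $N_i=d_i+O(L)$ along $\Theta_i$. The preimage $\Gamma\subset\Sigma$ of $\bigcup\Theta_i$ is then a finite graph, with
$$\chi(\Gamma)=\sum d_i\chi(\Theta_i)+O(L).$$

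Call a component of $\partial\Sigma$ \emph{bad} if it is longer than $\ep_0$ or meets $\Gamma$. There are $O(L)$ of these. Attach a topological disk to each boundary component which is neither bad nor linked. If the resulting surface $\widehat\Sigma$ has $p$ components, then
$$2p-2g-e-O(L)\leq\chi(\widehat\Sigma)\leq\chi(\Gamma)+\sum_R\chi(R),$$
where $R$ runs over the components of $\widehat\Sigma\setminus\Gamma$. Only spheres and disks contribute positively. There are at most $p-\min(e,1)$ spheres, and $O(L)$ disks which meet a bad component.

Let $R$ be any other disk. Then $f$ maps $R\cap\Sigma$ to the complement of $B$ in a coordinate ball, and the capped circles have zero winding numbers. Hence so has the boundary of $R$. In particular this boundary is not a linked loop. It is therefore a cycle of $\Gamma$, and it covers the boundary of a face $F\subset B_i$ with positive degree. If $F$ contained a point of $B_i\cap B_j$, this degree would be a winding number about $B_j$. So $F$ contains no node.

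Each face without a node accounts for at most $d_i+O(L)$ such disks. Altogether
$$2p-2g-e\leq\sum d_i\big(\chi(B_i)-k_i\big)+2\big(p-\min(e,1)\big)+O(L).$$
With \eqref{degree} this proves \eqref{local}.

For the general case, choose a smooth function $\rho$ which vanishes near $B$ and equals $1$ outside $U$. Let $Z$ be its support, and fix $\ep_0$ so small that linked loops miss $Z$. By the co-area formula there is a general $t\in]0,1[$ such that $(\rho\circ f=t)$ has length at most $CA(f^{-1}(Z))$. The domain $(\rho\circ f\leq t)$ has genus at most $g$, and it has the same linked boundary components as $\Sigma$. Applying \eqref{local} to it, we obtain \eqref{local} for $\Sigma$ with an extra term $CA(f^{-1}(Z))$. Proposition \ref{duval} bounds this term.
\end{proof}

\section{The Flux Estimate}

By \eqref{cheap}, the only expensive short loops are the linked ones with $\nu\leq0$. We now bound the cost of a loop which is followed by a planar domain of large modulus.

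\begin{proposition}\label{flux}
For every $\ep\in]0,1[$ there is $\ep_1\in]0,\ep_0[$ with the following property. Let $f:\Omega\to X$ be a connected bordered curve of genus zero with smooth boundary. Let $\tau$ be a harmonic function on $\Omega$, equal to $0$ on one boundary component $\gamma$ and to $\ell>0$ on the others. Orient $\gamma$ so that $\mu:=\int_\gamma d^c\tau>0$. If $\gamma$ is linked and $L(\gamma)\leq\ep_1$, then
$$J(\gamma)\leq\ep|n(\gamma)|+C_\ep\frac{\mu}{\ell}\max_\gamma h.$$
\end{proposition}

\begin{proof}
Put $H:=\max_\gamma h$ and $\psi:=1-\tau/\ell$. Let $k$ range over the functions $h$, $h'$ and $h+h_i$, and let $\theta_k$ be the corresponding combination of the $\theta_i$. The weights
$$\phi_k:=\frac{H\psi^2}{H+k},\qquad\phi:=\phi_h$$
are mutually comparable. They vanish on $f^{-1}(B)$ and on $\partial\Omega\setminus\gamma$. Fix constants $0<t_1\leq t_0<1$, depending only on $X$, such that $\phi_k>t_0$ on $\gamma$ and $(\phi<t_1)\subset(\phi_k<t_0)$ for all $k$. Set
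$$\cK:=H\int_\Omega|d\psi|^2=\frac{H\mu}{\ell},\qquad
\cM:=\int_\Omega\phi f^\star\omega_0+|n(\gamma)|+\cK.$$
Note that $\cM\geq1$.

\smallskip\noindent(I) \emph{Energy bounds.}
We apply Stokes' formula to $d^ck$ on $(\phi_k\geq t)$, and integrate over $0<t<t_0$. This gives
$$-\int_{(\phi_k<t_0)}d\phi_k\wedge d^ck=\int_\Omega\min(\phi_k,t_0)f^\star\theta_k+t_0\int_\gamma d^ck.$$
The integrals converge, because $|dk|^2/k^2$ is integrable near $f^{-1}(B)$. By Cauchy--Schwarz the left side is at least
$$\frac12\int_{(\phi_k<t_0)}\frac{\phi_k}{H+k}|dk|^2-2\cK.$$
The last term on the right is $O(|n(\gamma)|)$. For $k=h'$ we have $\theta_k=\omega_0-\omega$ by \eqref{kahler}, which gives the first inequality below. The other choices of $k$ then give the second:
\begin{equation}\label{energy}
\int_\Omega\phi f^\star\omega\leq C\cM,\qquad
\sum_i\int_{(\phi<t_1)}\frac{\phi}{H+h}|dh_i|^2\leq C\cM.
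\end{equation}

\smallskip\noindent(II) \emph{The cost of a level curve.}
Let $t<t_1$ be a regular value of $\phi$. The domain $\Sigma_t:=(\phi\geq t)$ has genus zero and avoids $f^{-1}(B)$. Its oriented boundary is $\Gamma_t-\gamma$, where $\Gamma_t:=(\phi=t)$. The loop $-\gamma$ has cost $2-J(\gamma)$. For $0<\eta<1$, Proposition \ref{ahl} therefore gives
\begin{equation}\label{level}
J(\gamma)+\int_{\Sigma_t}f^\star\omega_0\leq\sum_{\gamma'\subset\Gamma_t}J(\gamma')+\eta A(\Sigma_t)+C_\eta\big(L(\Gamma_t)+\ep_1\big).
\end{equation}
Along $\Gamma_t$ we have $d^ch=\alpha+\beta$, where
$$\alpha:=-(H+h)\,d^c\log\phi>0,\qquad\beta:=2(H+h)\,d^c\log\psi.$$
Put $\zeta:=\sum_i|d^ch_i|$, a density on $\Gamma_t$. We claim that every component $\gamma'$ of $\Gamma_t$ satisfies
\begin{equation}\label{cost}
J(\gamma')\leq C_\eta\Big(L(\gamma')+\int_{\gamma'}|\beta|\Big)+\eta\int_{\gamma'}\frac{\zeta^2}{\alpha}.
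\end{equation}
We always have $-s(\gamma')\leq\int_{\gamma'}|\beta|$, which settles the case where $\gamma'$ is not linked. By \eqref{cheap}, there remains the case where $\gamma'$ is linked and $\nu(\gamma')\leq0$. Then $\int_{\gamma'}\alpha\leq CL(\gamma')+\int_{\gamma'}|\beta|$, while
$$1\leq|n(\gamma')|\leq CL(\gamma')+\int_{\gamma'}\zeta\leq CL(\gamma')+\frac1\eta\int_{\gamma'}\alpha+\eta\int_{\gamma'}\frac{\zeta^2}{\alpha}.$$
This proves \eqref{cost}.

\smallskip\noindent(III) \emph{Integration.}
We have $(H+h)|d\phi|\leq2H\psi|d\psi|+\phi|dh|$. The co-area formula, Cauchy--Schwarz and \eqref{energy} yield the following bounds, in which the surface integrals are taken over $(\phi<t_1)$:
\begin{align*}
\int_0^{t_1}dt\int_{\Gamma_t}\frac{\zeta^2}{\alpha}&\leq C\sum_i\int\frac{\phi}{H+h}|dh_i|^2\leq C\cM,\\
\int_0^{t_1}dt\int_{\Gamma_t}|\beta|&\leq C\int\frac{H+h}{\psi}|d\phi||d\psi|\leq C\sqrt{\cK\cM},\\
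\int_0^{t_1}L(\Gamma_t)\,dt&\leq C\Big(\int\phi f^\star\omega\Big)^{1/2}\Big(\int\frac{|d\phi|^2}{\phi}\Big)^{1/2}\leq\frac{C\cM}{\sqrt H}.
\end{align*}
We integrate \eqref{level} over $]0,t_1[$ and use $t_1\phi\leq\min(\phi,t_1)\leq\phi$. The result is
$$J(\gamma)+\int_\Omega\phi f^\star\omega_0\leq C\eta\cM+C_\eta\big(\ep_1\cM+H^{-1/2}\cM+\sqrt{\cK\cM}\big).$$
Since $\gamma$ lies within distance $C\ep_1$ of $B$, we have $H\geq\log(1/\ep_1)-C$. Choosing first $\eta$ and then $\ep_1$, we make the right side at most $\ep\cM+C_\ep\cK$. The integral occurring in $\cM$ is absorbed by the left side, and the proposition follows.
\end{proof}

\section{Parabolic Curves on Surfaces of General Type}

\subsection{Proof of Theorem \ref{main}}
In view of Corollary \ref{ext}, we allow $\cY$ to have a compact boundary. We use only that $\tau\geq0$ is proper, harmonic outside a compact set, and has flux $1$ through its high levels.

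We work with the variable $t=\log r$, always taken large. Put $\bB_t:=(\tau\leq t)$ and $S_t:=(\tau=t)$. The domain $\bB_t$ is connected, by the minimum principle. Let $A(t)$ and $g(t)$ be its area and genus, and let $T(t)$ and $G(t)$ be their integrals over $[0,t]$. Define $T_0$ like $T$, with $\omega_0$ in place of $\omega$. As the area is infinite, $t=o(T(t))$. For a union $\gamma$ of components of $S_t$ we put
$$m(\gamma):=\int_\gamma h\,d^c\tau,\qquad L^*(\gamma):=L(\gamma)+\int_\gamma|d\log h|.$$

\smallskip\noindent(I) \emph{Consequences of Jensen's formula.}
The formula reads $\frac{d}{dt}\int_{S_t}k\,d^c\tau=\int_{S_t}d^ck$. We apply it to the non-negative functions $h$, $h'$ and $\log h$, noting that $dd^c\log h=f^\star\theta/h-|d\log h|^2$. We get
\begin{equation}\label{fmt}
m(S_t)\leq CT(t),\qquad T(t)\leq T_0(t)+O(t),
\end{equation}
as well as $\int_0^tdx\int_{\bB_x}|d\log h|^2\leq CT(t)$. By the co-area formula and Cauchy--Schwarz it follows that
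\begin{equation}\label{length}
\int_R^{R+\ell}L^*(S_t)\,dt\leq C\,T(R+2\ell)^{1/2}.
\end{equation}

\smallskip\noindent(II) \emph{Choice of an interval.}
We will fix constants $M>1$, $\ep\in]0,1[$, an integer $q\geq4$, and $\Lambda>1$, in this order and depending only on $X$. We claim that there are arbitrarily large $R$, and $\ell>0$, such that
\begin{equation}\label{growth}
T_1:=T(R+\ell)=MT(R),\qquad T(R+j\ell)\leq M^{2j}T(R)\quad(1\leq j\leq q+1).
\end{equation}
Define $R_n$ by $T(R_n)=M^n$ and put $\ell_n:=R_{n+1}-R_n$. Then $\sum\ell_n=\infty$, and $\ell_{n+1}\leq M\ell_n$ because $T$ is convex. If every large $n$ admitted a $j\leq2q+2$ with $\ell_{n+j}<\ell_n/2$, the sequence $\ell_n$ would decay geometrically. So infinitely many $n$ admit no such $j$, and for these $(R,\ell)=(R_n,\ell_n)$ satisfies \eqref{growth}.

In particular $\ell A(R+j\ell)\leq M^{2j+1}T_1$ for $j\leq q$. We fix a regular value $R'$ of $\tau$ in $[R+(q-1)\ell,R+q\ell]$.

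Let $t\in[R,R+\ell]$ be a regular value such that $f(S_t)$ misses $B$. We apply Proposition \ref{ahl} to $\bB_t$ minus small disks about the points of $f^{-1}(B)$. The new boundary circles have $\nu\geq1$, so by \eqref{cheap} they cost nothing in the limit. Hence
\begin{equation}\label{start}
\int_{\bB_t}f^\star\omega_0\leq\sum_{\gamma\subset S_t}J(\gamma)+\frac14A(t)+C\big(g(R')+L(S_t)\big)+O(1),
\end{equation}
where the last term comes from $\partial\cY$.

\smallskip\noindent(III) \emph{Free circles, and the cost of the others.}
For a component $\gamma$ of $S_t$, let $\Omega(\gamma)$ be the component of $(t\leq\tau\leq R')$ containing it. We call $\gamma$ \emph{free} if $\Omega(\gamma)$ has genus zero, meets $S_t$ only along $\gamma$, and has area at most $\Lambda$.

Let $b(\Omega)$ be the number of circles in $\Omega\cap S_t$. As $\bB_t$ is connected,
$$g(R')=g(t)+\sum_\Omega\big(g(\Omega)+b(\Omega)-1\big).$$
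So at most $2g(R')+A(R')/\Lambda$ circles of $S_t$ are not free. If $\gamma$ is free, then the sublevel sets of $\tau$ in $\Omega(\gamma)$ are connected. The same formula, applied inside $\Omega(\gamma)$, shows that all later circles in $\Omega(\gamma)$ are free.

It follows that a gradient line of $\tau$ issued from $S_R$ meets non-free circles during an initial interval of times $[R,t^*[$ only. The integral of $\partial h/\partial\tau$ over this interval is at least minus the initial value of $h$. The measure $d^c\tau$ is invariant along the gradient lines, and $d^ch=(\partial h/\partial\tau)\,d^c\tau$ on $S_t$. Integrating over the lines, we obtain
\begin{equation}\label{nonfree}
\int_R^{R+\ell}\sum_{\gamma\text{ not free}}J(\gamma)\,dt\leq\ell\Big(2g(R')+\frac{A(R')}{\Lambda}\Big)+m(S_R).
\end{equation}

\smallskip\noindent(IV) \emph{The cost of the free circles.}
Let $\gamma\subset S_t$ be free and let $0<x\leq R'-t$. Jensen's formula for $h_i\geq0$ on $\Omega(\gamma)\cap\bB_{t+x}$ gives
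\begin{equation}\label{negative}
-s_i(\gamma)\leq\frac{m(\gamma)}{x}+CA\big(\Omega(\gamma)\cap\bB_{t+x}\big).
\end{equation}
Note that $R'-t\geq q\ell/2$. Let $\ep_1$ be given by Proposition \ref{flux}; we may assume it to be small. There are three cases.

\noindent$\bullet$ If $L^*(\gamma)>\ep_1$, then \eqref{negative} with $x=R'-t$ gives
$$J(\gamma)\leq C\Lambda L^*(\gamma)/\ep_1+Cm(\gamma)/(q\ell).$$

\noindent$\bullet$ Suppose that $L^*(\gamma)\leq\ep_1$, that $\gamma$ is linked, and that $\nu(\gamma)\leq0$. Then $\max_\gamma h\leq2\min_\gamma h$, and Proposition \ref{flux} gives
$$J(\gamma)\leq\ep|n(\gamma)|+C_\ep m(\gamma)/(q\ell).$$
Since $\nu(\gamma)\leq0$ and all $a_i$ are positive, $|n(\gamma)|\leq C\max_i(-s_i(\gamma))$. We bound this by \eqref{negative} with $x=\ell$.

\noindent$\bullet$ In the remaining case $J(\gamma)\leq CL(\gamma)$, by \eqref{cheap}.

The domains $\Omega(\gamma)$ of the free circles of $S_t$ are disjoint. Therefore
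$$\sum_{\gamma\text{ free}}J(\gamma)\leq C_{\ep,\Lambda}L^*(S_t)+C_\ep\frac{m(S_t)}{q\ell}+C\ep\Big(\frac{m(S_t)}{\ell}+A(R+2\ell)\Big).$$

\smallskip\noindent(V) \emph{Conclusion.}
We integrate \eqref{start} over $[R,R+\ell]$. By \eqref{fmt}, the left side becomes at least $T_1-CT_1/M-o(T_1)$ as $R\to\infty$. By \eqref{length} and \eqref{growth} the length terms contribute $o(T_1)$, and so does the term $O(1)$. With \eqref{nonfree} and the last estimate we find
$$T_1\leq\Big(\frac14+\frac CM+C\ep M^5+\frac{C_\ep}{q}+\frac{M^{2q+1}}{\Lambda}+o(1)\Big)T_1+C\ell g(R').$$
Choose $M,\ep,q,\Lambda$ successively so that the bracket is at most $1/2$ for large $R$. Put $R'':=R+(q+1)\ell$. Then
$$T(R'')\leq M^{2q+1}T_1\leq CM^{2q+1}\ell g(R')\leq CM^{2q+1}G(R'').$$
As $R''$ is arbitrarily large, Theorem \ref{main} is proved.\qed

\subsection{Consequences}
We first recall a classical fact.

\begin{lemma}\label{finite}
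If $\cY$ is parabolic and $f:\cY\to\bP^N$ has finite area, then the Zariski closure of $f(\cY)$ has dimension at most one.
\end{lemma}

\begin{proof}
Otherwise a dimension count gives, for all large $d$, a hypersurface of degree $d$ which does not contain $f(\cY)$ and has contact of order at least $d^2/3$ with $f$ at a fixed point. The first main theorem bounds this order by $d$ times the area.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
As $E$ has zero length, each of its points lies in a coordinate disk $\Delta$ whose boundary misses $E$. An Evans potential of the compact polar set $E\cap\Delta$ (see \cite{Ts}) provides a function $\tau$ as above on $\overline\Delta\setminus E$. The genus is zero, so the preceding proof shows that the area is finite. A map of finite area extends across a polar set; see the end of the proof of \cite[Corollary 6.2]{PS}, or \cite[Theorem C]{LYY}.
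\end{proof}

\begin{proof}[Proof of Corollary \ref{van}]
If $\cP\neq0$, its leading term embeds an ample line bundle in a tensor power of $T_X^\star$. By \cite{CP}, $X$ is then of general type. By Theorem \ref{main}, $f$ factors through $\bP^1$ or an elliptic curve. Every jet of such a curve is the jet of a map defined on $\bC$, to which the classical vanishing theorem applies.
\end{proof}

\begin{rem}\label{fol}{\rm
Suppose that $f$ is tangent to a foliation $\cF$. In the proof of Proposition \ref{duval}, add to $\kappa_n$ the densities $|u_n^\star\vartheta|^2$, for finitely many smooth $1$-forms $\vartheta$ on $\bP^N$ whose restrictions to $X$ define $\cF$. Their mass is $o(A_n)$, so the limiting entire curve is tangent to $\cF$. By \cite{McQ} it lies in an invariant rational or elliptic curve. There are finitely many of these: otherwise $\cF$ would have a rational first integral \cite{Jo}, and $X$ would be covered by such curves. Taking for $B$ their union with the exceptional curves of $\varphi$, we obtain the inequality of Theorem \ref{main} for $f$ without Theorem \ref{ghx}.}
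\end{rem}

\begin{rem}\label{sharp}{\rm
Pull back a Zariski dense entire curve of $\bP^2$ by a finite map $X\to\bP^2$. This gives a finite ramified cover $\cY$ of $\bC$ and a Zariski dense map $f:\cY\to X$. The Riemann--Hurwitz formula and the first main theorem for the branch curve give $\gG_\sigma=O(T_f)$. So $o(T_f)$ cannot be replaced by $O(T_f)$ on any surface.}
\end{rem}

\section{A Threefold of General Type}

We write $y=z_0,z_1,z_2,z_3$ for the coordinates of $\bC^4$, and put
$$m_0:=z_3^5,\qquad m_1:=y^6,\qquad m_2:=yz_1^3,\qquad m_3:=z_2^4.$$

\subsection{The threefold}

\begin{proposition}\label{gt}
Let $\kappa\neq0$, and let $P$ be a polynomial of degree $6$ with simple non-zero roots. Every irreducible component of the hypersurface
$$V:\qquad yz_1^3+z_2^4+z_3^5+P(y)=\kappa\,y^2z_1z_2z_3$$
is of general type.
\end{proposition}

\begin{proof}
Consider a singular point of $V$. If $y=0$, the partial derivatives force $z_2=z_3=0$, and then $P(0)=0$. If $y\neq0$ and one of $z_1,z_2,z_3$ vanishes, they force all three to vanish, and then $P(y)=P'(y)=0$. So the point lies in the torus.

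There the Hessian of the equation in $\log z_1,\log z_2,\log z_3$ is a non-zero multiple of ${\rm diag}(3,4,5)$ minus the matrix with all entries $1$. This difference has determinant $13$. Hence $V$ is locally of the form $x_1^2+x_2^2+x_3^2=\psi(y)$. Such a point is compound Du Val, and so canonical \cite{Re}. The Poincar\'e residue form $\Omega$ is therefore holomorphic on any resolution of $V$.

To study infinity, take a smooth projective toric fourfold whose fan refines both the fan of $(\bP^1)^4$ and the normal fan of the Newton polytope. Write $w=(w_0,\dots,w_3)$ for a vector of pole orders of the coordinates. If some $w_j$ is positive, the terms of top $w$-degree in the equation are among $m_0,m_2,m_3,y^2z_1z_2z_3$ and at most one power $y^k$. These five exponents are affinely independent, since a relation would require $2=\frac13+\frac{13}{60}k$. So the closure of $V$ is smooth and transverse to the toric boundary at every point over infinity \cite{Kh}.

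Along the boundary divisor with primitive vector $w$, the form $\Omega$ has order $N-\sum w_j-1$, where $N\geq0$ is the top $w$-degree. We claim that $N-\sum w_j\geq2$ whenever some $w_j$ is positive. The monomial $y^2z_1z_2z_3$ gives $N-\sum w_j\geq w_0$, so we may assume $w_0\leq1$. The monomials $m_2,m_3,m_0$ give
$$\sum w_j\leq w_0+\Big\lfloor\frac{N-w_0}3\Big\rfloor+\Big\lfloor\frac N4\Big\rfloor+\Big\lfloor\frac N5\Big\rfloor\leq\frac23w_0+\frac{47}{60}N.$$
This proves the claim when $13N>60+40w_0$. That condition holds if $w_0\leq-2$, and also if $w_0=-1$, because then $N\geq2$. If $w_0=0$ then $N\geq3$, and if $w_0=1$ then $N\geq6$. There remain $(w_0,N)=(0,3),(0,4),(1,6),(1,7)$. In each of these cases the middle expression equals $N-2$, and the claim is proved.

Thus $\Omega$ is holomorphic, and vanishes along every divisor on which a coordinate has a pole. For large $p$ the forms $\Omega^{p}$ and $z_j\Omega^{p}$, $0\leq j\leq3$, are holomorphic on a smooth projective model. They define a birational map.
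\end{proof}

\subsection{A family of Cantor sets}
We will solve the equation of $V$ by infinite products, arranged as follows. As the variable approaches $E$, the largest of the $m_i$ is successively $m_0,m_1,m_2,m_3$, and then $m_0$ again. At the first three changes $z_1,z_2,z_3$ acquire a zero. At the fourth, $y$ has a zero and the Cantor set splits in two.

Let $\alpha$ run over the finite words in the letters $+$ and $-$, and let $|\alpha|$ be its length. Let $\Xi$ be the set of families $(\xi_{\alpha,j})_{0\leq j\leq4}$ of complex numbers of modulus at most $1/10$. It is convex, and compact in the product topology. Let $\lambda$ be a large real number. The symbols $O(\cdot)$, $\asymp$ (comparable moduli) and $o(1)$ are uniform in $\alpha$ and $\xi$, and the last refers to $\lambda\to\infty$.

To each word we attach numbers $c,\delta',r_0,\dots,r_3$; we omit the index $\alpha$ when possible. For the empty word, $c=0$, $\delta'=1$ and $(r_0,\dots,r_3)=(1,1,1,\lambda)$. Given these numbers for $\alpha$, define
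\begin{equation}\label{def}
\begin{aligned}
a_1&:=-(1+\xi_1)\frac{r_0^6}{r_3^5},&\qquad
a_2&:=(1+\xi_2)\frac{(r_1a_1)^3}{r_0^5},\\
a_3&:=(1+\xi_3)\frac{(r_2a_2)^4}{r_0(r_1a_1)^3},&
\delta^2&:=-(1+\xi_4)\frac{(r_3a_3)^5}{(r_2a_2)^4},
\end{aligned}
\end{equation}
and $a_0:=\xi_0\delta$. We choose the root $\delta$ continuously in $\xi$. Consider the functions
$$\phi_{\alpha,j}(u):=r_j\frac{v-a_j}{v^2-\delta^2},\qquad v:=u-c,\quad0\leq j\leq3.$$
To the words $\alpha\pm$ we attach
$$c^\pm:=c\pm\delta,\qquad(\delta')^\pm:=\delta,\qquad r_j^\pm:=r_j\frac{\delta\mp a_j}{2\delta}.$$
Thus $r_j^\pm$ is the residue of $\phi_{\alpha,j}$ at $c^\pm$. The next lemma shows in particular that these numbers never vanish. Put
$$l_0:=\log\Big|\frac{\delta'}{a_1}\Big|,\quad l_1:=\log\Big|\frac{a_1}{a_2}\Big|,\quad l_2:=\log\Big|\frac{a_2}{a_3}\Big|,\quad l_3:=\log\Big|\frac{a_3}{\delta}\Big|.$$

\begin{lemma}\label{scales}
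For $\lambda$ large, $l_i\geq4^{|\alpha|}\log\lambda$ for all $i$ and $\alpha$.
\end{lemma}

\begin{proof}
The definitions give
\begin{equation}\label{sizes}
\begin{gathered}
r_3^5a_1\asymp r_0^6,\qquad r_0(r_1a_1)^3\asymp r_0^6a_2,\\
(r_2a_2)^4\asymp r_0^6a_2a_3,\qquad a_1a_2\delta^2\asymp a_3^4.
\end{gathered}
\end{equation}
Let $d_i$ be the value of $\log|m_0/m_i|$ at the point $(r_j/\delta')_j\in\bC^4$. Up to $O(1)$, the relations \eqref{sizes} say that
$$l_0=d_1,\qquad l_1=d_2+l_0,\qquad l_2=d_3+l_0+2l_1,\qquad2l_3=l_1+2l_2.$$
If the $l_i$ are large, then $r_0^\pm\asymp r_0$ and $r_j^\pm\asymp r_ja_j/\delta$ for $j\geq1$. Hence, again up to $O(1)$,
\begin{equation}\label{rec}
\begin{gathered}
d_1^\pm=l_2+2l_3=10d_1+7d_2+3d_3,\\
d_2^\pm=l_3=\tfrac72d_1+\tfrac52d_2+d_3,\qquad d_3^\pm=0.
\end{gathered}
\end{equation}
For the empty word, $d_1=d_2=d_3=5\log\lambda$. By induction $d_1,d_2\geq5\cdot4^{|\alpha|}\log\lambda$ and $d_3\geq-O(1)$. The lemma follows.
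\end{proof}

Let $\Delta_\alpha$ be the open disk with center $c$ and radius $|\delta'a_1|^{1/2}$, and put $\eta_\alpha:=e^{-l_0/2}$. The radius equals $\eta_\alpha|\delta'|=|a_1|/\eta_\alpha$, and $\sum_\alpha\eta_\alpha=o(1)$. The disks $\Delta_{\alpha\pm}$ have disjoint closures inside $\Delta_\alpha$. Hence
$$E:=\bigcap_k\bigcup_{|\alpha|=k}\overline\Delta_\alpha$$
is a Cantor set. It is covered by $2^k$ disks of radius at most $\lambda^{-4^k/2}$. So it has zero logarithmic measure, and it is polar \cite{Ts}.

We define
$$\Pi_j(u):=\frac1u\prod_\alpha\frac{(u-c_\alpha)\,\phi_{\alpha,j}(u)}{r_{\alpha,j}},$$
and we set $z_j:=\Pi_j$ for $j\leq2$ and $z_3:=\lambda(1+u)\Pi_3$.

The factor of index $\alpha$ is $1+O(\eta_\alpha)$ outside $\Delta_\alpha$. On $\overline\Delta_{\alpha\pm}$ we have $(u-c^\pm)\phi_{\alpha,j}(u)=r_j^\pm(1+O(\eta_{\alpha\pm}))$. So the product over the initial segments of a word telescopes, and we obtain
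\begin{equation}\label{model}
z_j=(1+o(1))\phi_{\alpha,j}\quad\text{on }\overline\Delta_\alpha\setminus(\Delta_{\alpha+}\cup\Delta_{\alpha-}).
\end{equation}
Outside $\Delta_\emptyset$ we have $\Pi_j=(1+o(1))/u$.

The $z_j$ are therefore holomorphic on $\bP^1\setminus E$. The function $y^2z_1z_2z_3$ has simple zeros at the points $c_\alpha+a_{\alpha,j}$ with $j\geq1$, double zeros at the points $c_\alpha+a_{\alpha,0}$, a simple zero at $-1$, and a zero of order four at $\infty$. It has no other zeros.

\subsection{Solving the equation}
The function $y$ is a coordinate on $(|u|\geq2/3)$. For $|y|\leq5/4$ we can thus write $\sum m_i$ as a holomorphic function of $y$, equal to $\lambda^5((1+y)^5+o(1))$. Let $-Q(y)$ be its remainder under division by $y^4(y-y(-1))$. Then $\deg Q\leq4$, and
$$F:=m_0+m_1+m_2+m_3+Q(y)$$
vanishes at $u=-1$, and to order at least four at $u=\infty$. Moreover
$$\lambda^{-5}Q\longrightarrow(1+y)\big(y^4-(1+y)^4\big).$$
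The limit has the four simple roots $-1$, $-\frac12$ and $\frac12(-1\pm\sqrt{-1})$. So $P:=y^6+Q$ has a root near each of them, and two more roots $\pm(2+o(1))\lambda^{5/2}$. Hence $P$ satisfies the hypothesis of Proposition \ref{gt}.

\begin{lemma}\label{fixed}
For $\lambda$ large there is $\xi\in\Xi$ such that $F=\kappa\,y^2z_1z_2z_3$ on $\bP^1\setminus E$, with a constant $\kappa\neq0$.
\end{lemma}

\begin{proof}
We evaluate the monomials by \eqref{def}, \eqref{sizes} and \eqref{model}. At $v=a_1,a_2,a_3$ we find, respectively,
\begin{align*}
m_0/m_1&=-(1+\xi_1)+o(1),& m_2&=0,& m_3/m_1&\asymp e^{-d_3-l_0};\\
m_1/m_2&=-(1+\xi_2)+o(1),& m_3&=0,& m_0/m_1&\asymp e^{-l_1};\\
m_2/m_3&=-(1+\xi_3)+o(1),& m_0&=0,& m_1/m_2&\asymp e^{-l_2}.
\end{align*}
At $v=x\delta$ with $|x|\leq1/2$ we find
$$m_3/m_0=-(1+\xi_4)(1-x^2)+o(1),\qquad|m_1|+|m_2|=O(e^{-l_3}|m_0|).$$

The term $Q(y)$ is negligible at all these points. Indeed, let $Y$ be $|r_0/a_j|$ in the first three cases and $|r_0/\delta|$ in the last. Then $y=O(Y)$, and the two leading monomials are at least a constant times $Y^6$. The number $|r_0/a_1|$ is $\asymp\lambda^5$ for the empty word, and it increases from $\alpha$ to $\alpha\pm$. So $Q(y)=O(\lambda^5Y^4)=o(Y^6)$.

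Put $\Psi(x):=(F/m_0)(c+x\delta)$. We have shown that
\begin{gather*}
(F/m_j)(c+a_j)=-\xi_j+o(1)\qquad(j=1,2,3),\\
\Psi(x)=-\xi_4+(1+\xi_4)x^2+o(1)\qquad(|x|\leq1/2).
\end{gather*}
Consider the map on $\Xi$ given, for each word, by
\begin{gather*}
\xi_j\mapsto\xi_j+(F/m_j)(c+a_j)\qquad(j=1,2,3),\\
\xi_4\mapsto\xi_4+\Psi(\xi_0),\qquad\xi_0\mapsto\xi_0-\tfrac12\Psi'(\xi_0).
\end{gather*}
The new values have modulus at most $0.011+o(1)$, so the map sends $\Xi$ to itself. It is continuous, since the products converge uniformly in $\xi$ and each factor involves finitely many coordinates. By the Schauder--Tychonoff theorem it has a fixed point. For this $\xi$, the quotient $\Phi:=F/(y^2z_1z_2z_3)$ is holomorphic on $\bP^1\setminus E$.

On $\partial\Delta_\alpha$ we have $z_j=(1+o(1))r_j/v$. There $m_1,m_2,m_3$ are $o(m_0)$. Also $Q(y)=O(m_1)$, because $|y|$ is at least a constant times $\lambda^{5/2}$. Therefore
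$$\Phi=(1+o(1))\kappa_\alpha\quad\text{on }\partial\Delta_\alpha,\qquad\kappa_\alpha:=\frac{r_3^4}{r_0^2r_1r_2}.$$
By \eqref{sizes}, $\kappa_{\alpha\pm}/\kappa_\alpha\asymp a_3^4/(a_1a_2\delta^2)\asymp1$. So $|\Phi|\leq C^{k+1}\lambda^4$ on the $2^k$ circles of generation $k$, whose radii are at most $\lambda^{-4^k/2}$. We apply Cauchy's formula outside these circles and let $k\to\infty$. It shows that $\Phi$ is a constant $\kappa$, and $\kappa\neq0$ by the estimate on $\partial\Delta_\emptyset$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
We have obtained a holomorphic map $\bP^1\setminus E\to V$. We show that the three functions $m_0/m_i$, $i=1,2,3$, are algebraically independent.

Fix a point $e\in E$, and follow the words $\alpha$ with $e\in\Delta_\alpha$. By \eqref{rec}, after the first step $(d_1,d_2)$ is multiplied at each step, up to $O(1)$, by the matrix
$$\begin{pmatrix}10&7\\7/2&5/2\end{pmatrix}.$$
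Its largest eigenvalue is $(25+\sqrt{617})/4$. Hence $d_2/d_1$ tends to an irrational number $\varrho$.

Choose $s\in]1/2,1[$ outside $\bQ(\varrho)$, and take points $u_\alpha\to e$ with $|u_\alpha-c|=|\delta'|e^{-sd_1}$. At these points $z_j\asymp r_j/v$, and so
$$\frac1{d_1}\Big(\log\Big|\frac{m_0}{m_1}\Big|,\ \log\Big|\frac{m_0}{m_2}\Big|,\ \log\Big|\frac{m_0}{m_3}\Big|\Big)\longrightarrow(1-s,\ \varrho+s,\ s).$$
The three limits are linearly independent over $\bQ$. In any non-zero polynomial in the three ratios, one monomial therefore dominates all the others along $(u_\alpha)$. This proves the independence.

The image is thus Zariski dense in a component of $V$. Let $X$ be a smooth projective model of this component; it is of general type by Proposition \ref{gt}. Since the source is a curve, the map lifts to a holomorphic map $f:\bP^1\setminus E\to X$. This is the first assertion.

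Now let $n>3$. Fix an exhaustion of $\bC\setminus E$. Each $\bB_t$ lies in a disk $(|u|<R(t))$, and the area $A(t)$ of $f$ tends to infinity by Lemma \ref{finite}. Choose algebraically independent entire functions $g_1,\dots,g_{n-3}$, with generic Taylor coefficients decreasing so fast that the equations $g_i^6=1$ have $o(A(t))$ solutions in $(|u|<R(t))$. Let $\cY$ be a connected finite ramified cover of $\bC\setminus E$ obtained by adjoining the functions $\sqrt{g_i^6-1}$. It is parabolic, with the normalized pull-back exhaustion.

We get a map $\cY\to X\times\mathcal C^{n-3}$, where $\mathcal C$ is the genus two curve $w^2=x^6-1$. By the Riemann--Hurwitz formula over the disk $(|u|<R(t))$, the preimage of $\bB_t$ has genus $o(A(t))$. So the weighted genus is negligible with respect to the characteristic function.

Finally, an algebraic relation on the image would give a polynomial relation among the $m_0/m_i$, whose coefficients are entire functions, not all zero. Choose $e\in E$ where none of the non-zero coefficients vanishes. One monomial again dominates along $(u_\alpha)$, which is absurd. So the map is Zariski dense.\qed

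\end{document}
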